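\documentclass[12pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\freq}{freq}
\newcommand{\cA}{\{{\tt 0},{\tt 1}\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf An elementary approach to frequencies\\[2mm] in the Thue--Morse word in base $3/2$}
\vskip .6cm
Claude. Autonomous unpublished manuscript
\end{center}

\vskip .2in
\begin{abstract}
Cassaigne, Espinoza, Rigo, and Stipulanti showed that both symbols of the Thue--Morse word in base $3/2$ have frequency $1/2$, and that this balance persists in every residue class modulo a power of $2$. Their proof combines a compactness argument with Fourier analysis on the $2$-adic integers. We give a short proof that uses only finite sums, a quadratic inequality in three variables, and an induction. Desubstituting twice replaces nine terms of a weighted sum by four, while the quadratic mean of the weight at most doubles; the theorem follows because $4\cdot 2<9$. The argument also provides a power-saving error term. As a further application, we show that all factors have frequencies and that these are invariant under complement and reversal, as Dekking conjectured for a companion sequence.
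\end{abstract}

\section{Introduction}\label{sec:intro}

A finite word $w$ has a \emph{frequency} in an infinite word $\mathbf{x}=(x_i)_{i\ge0}$ if the limit
\[
\freq_{\mathbf{x}}(w)=\lim_{N\to\infty}\frac{\#\{0\le i<N \mid w \text{ occurs in $\mathbf{x}$ at position } i\}}{N}
\]
exists. For a fixed point of a primitive morphism, this limit always exists and is computed by linear algebra \cite{AS}. For the classical Thue--Morse word, Gelfond \cite{Gelfond} showed moreover that the two symbols are balanced along every arithmetic progression, with a power-saving error term.

This note deals with the analogous word in the base-$3/2$ numeration system of Akiyama, Frougny, and Sakarovitch \cite{AFS},
\[
\mathbf{t}_{3/2}={\tt 001110111110110111110000110110}\cdots,
\]
which was studied by Rigo and Stipulanti \cite{RS}. Here the image of a symbol under the generating rule depends on the parity of its position. Counting symbols therefore requires information modulo $2$, which in turn requires information modulo $4$, and so on. No finite linear system comes out of this process.

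Cassaigne, Espinoza, Rigo, and Stipulanti \cite{CERS} overcame the difficulty by treating all powers of $2$ together. Their main theorem, restated below as Theorem~\ref{thm:main}, says that ${\tt 0}$ and ${\tt 1}$ are equally frequent in each residue class modulo $2^n$. They extract limiting densities by a diagonal argument and view them as functions on the $2$-adic integers. They then use Pontryagin duality and a computation of Fourier multipliers to show that two desubstitution steps contract the $L^2$-norm. This is the only earlier proof that we know. Among related results, Morgenbesser, Steiner, and Thuswaldner \cite{MST} proved by ad\`elic Fourier analysis that digit patterns are equidistributed in rational base expansions, and Berth\'e, Cecchi Bernales, and Espinoza \cite{BCE} determined the continuous eigenvalues of the subshift generated by $\mathbf{t}_{3/2}$.

Our aim is to prove the theorem of \cite{CERS} without limiting densities, $2$-adic integers, or Fourier analysis. We first define the two words under study, and then describe our results.

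\subsection{The Thue--Morse word in base $3/2$}

The base-$3/2$ expansion of $0$ is empty. The expansion of an integer $i\ge1$ is that of $\lfloor 2i/3\rfloor$ followed by the digit $2i \bmod 3$. The symbol $t_i$ of $\mathbf{t}_{3/2}=(t_i)_{i\ge0}$ is the sum of the digits of $i$, reduced modulo $2$. Taking $i=3m$, $3m+1$, $3m+2$ gives
\begin{equation}\label{eq:rec}
t_{3m}=t_{3m+1}=t_{2m}\quad\text{and}\quad t_{3m+2}=1-t_{2m+1}\qquad(m\ge0).
\end{equation}
Together with $t_0={\tt 0}$, these relations determine the word. They are all that we use about it.

\subsection{Dekking's companion word}

Dekking \cite{Dekking} works with another normalization of base $3/2$. It leads to the binary word $\mathbf{t}'=(t'_i)_{i\ge0}={\tt 010010101101}\cdots$ defined by $t'_0={\tt 0}$ and
\begin{equation}\label{eq:dek}
t'_{3m+r}\equiv t'_{2m}+r \pmod 2\qquad(m\ge0,\ r\in\{0,1,2\}).
\end{equation}
Write $\bar w$ for the bit-wise complement of a word $w$, and $w^R$ for its reversal. Dekking conjectured that every factor $w$ of $\mathbf{t}'$ has a frequency, and that $w$, $\bar w$, and $w^R$ have the same one. The case of single symbols is settled in \cite{CERS}, where longer factors are left open.

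\subsection{Outline and contributions}

Section~\ref{sec:letters} contains the complete proof of Theorem~\ref{thm:main}. The idea of a mean-square contraction after two desubstitutions is due to \cite{CERS}; see Remark~\ref{rem:compare}. The simplification comes from two changes.
\begin{itemize}
\item We let desubstitution act on periodic weights instead of densities. It is then an exact identity between finite sums, so no limit has to be constructed.
\item We obtain the contraction by expanding four squares. This replaces all of the harmonic analysis.
\end{itemize}
Section~\ref{sec:further} is not needed for the main theorem. It gives an explicit error term (Corollary~\ref{cor:error}), an extension to all moduli (Corollary~\ref{cor:periodic}), and a proof of Dekking's conjectures on frequencies (Theorem~\ref{thm:factors}). Section~\ref{sec:conclusion} discusses the limits of the method.

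\section{Frequencies of symbols in $\mathbf{t}_{3/2}$}\label{sec:letters}

For $n,N\ge0$, $c\in\cA$, and $k\in\Z$, let
\[
C_n(c,k,N)=\#\{0\le i<N \mid t_i=c,\ i\equiv k \bmod 2^n\}.
\]

\begin{theorem}[{\cite[Thm.~18]{CERS}}]\label{thm:main}
For every $n\ge0$, $c\in\cA$, and $k\in\Z$,
\[
\lim_{N\to\infty}\frac{C_n(c,k,N)}{N}=\frac1{2^{n+1}}.
\]
Taking $n=0$, each symbol has frequency $1/2$ in $\mathbf{t}_{3/2}$.
\end{theorem}

We pass to the signs $u_i=(-1)^{t_i}$. For a \emph{weight} $f\colon\Z\to\R$ with period $q$, put
\[
S_N(f)=\sum_{0\le i<N}u_if(i)\qquad\text{and}\qquad \|f\|^2=\frac1q\sum_{0\le i<q}f(i)^2.
\]
The quadratic mean $\|f\|$ does not depend on which period is used. Lemma~\ref{lem:key} will trade a sum of $9M$ terms for a sum of $4M$ terms whose weight is at most twice as large, and Proposition~\ref{pro:iterate} will iterate this gain of $8/9$.

Let $(\alpha,\beta,\gamma,\delta)=(u_{4m},\dots,u_{4m+3})$. Applying \eqref{eq:rec} twice, we find
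\begin{align}
(u_{6m},\dots,u_{6m+5})&=(\alpha,\alpha,-\beta,\gamma,\gamma,-\delta),\notag\\
(u_{9m},\dots,u_{9m+8})&=(\alpha,\alpha,-\alpha,\ -\beta,-\beta,\ -\gamma,\gamma,\gamma,\ \delta).\label{eq:nine}
\end{align}
Accordingly, we define a new weight $Lf$ by setting, for $m\in\Z$,
\begin{equation}\label{eq:L}
\begin{aligned}
Lf(4m)&=f(9m)+f(9m+1)-f(9m+2),\\
Lf(4m+1)&=-f(9m+3)-f(9m+4),\\
Lf(4m+2)&=-f(9m+5)+f(9m+6)+f(9m+7),\\
Lf(4m+3)&=f(9m+8).
\end{aligned}
\end{equation}
Summing \eqref{eq:nine} against $f$ over $0\le m<M$ gives
\begin{equation}\label{eq:trade}
S_{9M}(f)=S_{4M}(Lf)\qquad(M\ge0).
\end{equation}

\begin{lemma}\label{lem:key}
If $f$ has period $q$ with $3\nmid q$, then $Lf$ has period $4q$ and $\|Lf\|\le2\|f\|$.
\end{lemma}

\begin{proof}
The right-hand sides of \eqref{eq:L} have period $q$ in $m$, so $Lf$ has period $4q$. Square each line of \eqref{eq:L} and sum it over $0\le m<q$. Since $3\nmid q$, each of $9m$, $9m+3$, $9m+5$, and $9m+8$ runs through all residues modulo $q$, so we may take it as the summation variable $i$ of its line. Writing $x,y,z$ for $f(i),f(i+1),f(i+2)$, we get
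\[
4q\,\|Lf\|^2=\sum_{0\le i<q}\bigl[(x+y-z)^2+(x+y)^2+(-x+y+z)^2+x^2\bigr].
\]
As $2xy\le x^2+y^2$ and $-2xz\le x^2+z^2$, the bracket is
\[
4x^2+3y^2+2z^2+2xy-4xz\ \le\ 7x^2+4y^2+4z^2.
\]
Each of $x^2,y^2,z^2$ sums to $q\|f\|^2$. Hence $4\|Lf\|^2\le15\|f\|^2\le16\|f\|^2$.
\end{proof}

\begin{proposition}\label{pro:iterate}
Let $j\ge0$. If $f$ has period $q$ with $3\nmid q$, and $N\ge0$ is a multiple of $9^jq$, then
\[
|S_N(f)|\le(8/9)^jN\,\|f\|.
\]
\end{proposition}

\begin{proof}
We use induction on $j$, for all $f$, $q$, and $N$ at once. For $j=0$, the sum covers a whole number of periods, and the bound is the Cauchy--Schwarz inequality. For $j\ge1$, the integer $4N/9$ is a multiple of $9^{j-1}\cdot4q$, and $3\nmid4q$. By \eqref{eq:trade}, the induction hypothesis for $Lf$, and Lemma~\ref{lem:key},
\[
|S_N(f)|=|S_{4N/9}(Lf)|\le(8/9)^{j-1}\cdot\frac{4N}{9}\cdot2\|f\|.\qedhere
\]
\end{proof}

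\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the indicator function of the class of $k$ modulo $2^n$. Then
\[
2\,C_n(c,k,N)=\sum_{0\le i<N}f(i)+(-1)^cS_N(f),
\]
and the first sum is within $1$ of $N/2^n$. Fix $j\ge0$, and let $N'$ be the largest multiple of $9^j2^n$ with $N'\le N$. Proposition~\ref{pro:iterate} gives $|S_{N'}(f)|\le(8/9)^jN$, and $[N',N)$ contains at most $9^j$ integers of the class. Therefore
\begin{equation}\label{eq:final}
\Bigl|2\,C_n(c,k,N)-\frac{N}{2^n}\Bigr|\le(8/9)^jN+9^j+1.
\end{equation}
Divide by $N$, let $N\to\infty$, and then let $j\to\infty$.
\end{proof}

\begin{remark}\label{rem:compare}
The operator $\frac49L$, acting on weights whose period is a power of $2$, is adjoint to the square of the operator that acts on densities in \cite{CERS}. The proof of Lemma~\ref{lem:key} bounds its squared norm by $(4/9)^2\cdot15/4=20/27$, which is the constant obtained by Fourier analysis in \cite[Sec.~3.3]{CERS}. One desubstitution would not be enough: it trades three terms for two, but it turns the constant weight $1$ into $2,-1,2,-1,\dots$, whose quadratic mean $\sqrt{5/2}$ exceeds $3/2$.
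\end{remark}

\section{Further properties of $\mathbf{t}_{3/2}$ and $\mathbf{t}'$}\label{sec:further}

\subsection{An error term and arbitrary moduli}

Since \eqref{eq:final} holds for all $j$ and $N$, we may let $j$ grow with $N$.

\begin{corollary}\label{cor:error}
For all $n\ge0$, $c\in\cA$, $k\in\Z$, and $N\ge1$,
\[
\Bigl|C_n(c,k,N)-\frac{N}{2^{n+1}}\Bigr|\le7N^{19/20}.
\]
\end{corollary}

\begin{proof}
Choose $j$ with $(81/8)^j\le N<(81/8)^{j+1}$. Then $(8/9)^jN<\frac{81}{8}\,9^j$. The inequality $8^{19}<9^{18}$ means that $9<(81/8)^{19/20}$, so $9^j\le N^{19/20}$. The right-hand side of \eqref{eq:final} is thus less than $13N^{19/20}$.
\end{proof}

\begin{corollary}\label{cor:periodic}
Every periodic weight $f$ satisfies $S_N(f)=o(N)$. Hence the two symbols of $\mathbf{t}_{3/2}$ are equally frequent along every arithmetic progression.
\end{corollary}

\begin{proof}
Some period of $f$ has the form $9^sq$ with $3\nmid q$, and we use induction on $s$. If $s=0$, Proposition~\ref{pro:iterate} gives $|S_N(f)|\le(8/9)^jN\|f\|+9^jq\max|f|$ for all $j$ and $N$, which suffices. If $s\ge1$, then $Lf$ has period $9^{s-1}\cdot4q$ by \eqref{eq:L}, and $S_N(f)=S_{4\lfloor N/9\rfloor}(Lf)+O(1)$ by \eqref{eq:trade}.
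\end{proof}

\subsection{From symbols to factors}

Up to complement, the factors of $\mathbf{t}_{3/2}$ are governed by periodic sequences. This reflects the Toeplitz structure of the first differences found in \cite{CERS}, and we prove directly what we need. Corollary~\ref{cor:periodic} then shows that a factor and its complement share their occurrences equally. Such a two-stage argument is classical for Morse-type sequences; see Keane \cite{Keane}.

\begin{theorem}\label{thm:factors}
Let $\mathbf{x}$ be $\mathbf{t}_{3/2}$ or $\mathbf{t}'$. Every nonempty binary word $w$ has a frequency in $\mathbf{x}$, and $\freq_{\mathbf{x}}(w)=\freq_{\mathbf{x}}(\bar w)=\freq_{\mathbf{x}}(w^R)$.
\end{theorem}

\begin{proof}
Let $\ell$ be the length of $w$. In the first two steps, we write $w=w_0\cdots w_{\ell-1}$ over the alphabet $\{1,-1\}$ and look for it in $(u_i)_{i\ge0}$. The complement of $w$ is then $-w$.

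\medskip
{\bf Periodic approximations.} For $i\in\Z$, put $T(i)=\lfloor2i/3\rfloor$. Let $\sigma(i)=-1$ if $i\equiv2\pmod3$, and $\sigma(i)=1$ otherwise. Relations \eqref{eq:rec} read $u_i=\sigma(i)u_{T(i)}$, so for $i,j\ge0$,
\begin{equation}\label{eq:sigma}
u_i=\sigma_j(i)\,u_{T^j(i)},\qquad\text{where}\quad\sigma_j=\prod_{0\le e<j}\sigma\circ T^e.
\end{equation}
We have $T^e(i+3^j)=T^e(i)+2^e3^{j-e}$ for $0\le e\le j$, so $\sigma_j$ has period $3^j$ on $\Z$. Checking the three residues modulo $3$ shows that $T(-2-i)=-2-T(i)$ and $\sigma(-2-i)=\sigma(i)$. Hence $\sigma_j(-2-i)=\sigma_j(i)$.

Let $f_j(i)=1$ if $(\sigma_j(i),\dots,\sigma_j(i+\ell-1))$ is $w$ or $-w$, and $f_j(i)=0$ otherwise. This weight is periodic; call its mean $\lambda_j(w)$. The definition and the symmetry of $\sigma_j$ give
\begin{equation}\label{eq:sym}
\lambda_j(w)=\lambda_j(-w)=\lambda_j(w^R).
\end{equation}

{\bf The word $\mathbf{t}_{3/2}$.} Fix $j$, and call $i\ge0$ \emph{good} if $T^j(i)=T^j(i+\ell-1)$. The map $T^j$ is nondecreasing, and $0\le T^j(i)\le(2/3)^ji$ for $i\ge0$. By telescoping, the number of $i<N$ that are not good is at most
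\[
\sum_{0\le i<N}\bigl(T^j(i+\ell-1)-T^j(i)\bigr)\le\ell\,(2/3)^j(N+\ell).
\]
If $i$ is good, then $T^j$ is constant on $[i,i+\ell)$. By \eqref{eq:sigma}, the word $w$ then occurs at position $i$ exactly when $f_j(i)=1$ and $u_i=w_0$. So the number of occurrences of $w$ at positions $i<N$ is within $\ell(2/3)^j(N+\ell)$ of
\[
\sum_{0\le i<N}f_j(i)\,\frac{1+w_0u_i}{2}=\frac{\lambda_j(w)}{2}N+o(N),
\]
where we used Corollary~\ref{cor:periodic}. The lower and upper frequencies of $w$ are therefore both within $\ell(2/3)^j$ of $\lambda_j(w)/2$. As $j$ is arbitrary, the frequency exists and equals $\lim_j\lambda_j(w)/2$. The invariance follows from \eqref{eq:sym}.

\medskip
{\bf The word $\mathbf{t}'$.} Let $\varphi$ be the morphism ${\tt 0}\mapsto{\tt 010}$, ${\tt 1}\mapsto{\tt 101}$. By \eqref{eq:dek}, the word $\mathbf{t}'$ is the image of $(t'_{2m})_{m\ge0}$ under $\varphi$. Applying \eqref{eq:dek} at $6m$, $6m+2$, and $6m+4$ shows that $(t'_{2m})_{m\ge0}$ satisfies \eqref{eq:rec}. Thus $\mathbf{t}'=\varphi(\mathbf{t}_{3/2})$, as observed in \cite[Lem.~4]{CERS}.

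Write $|v|_w$ for the number of occurrences of $w$ in $v$. The number of occurrences of $w$ in $\mathbf{t}'$ that start in the block $\varphi(t_i)$ is $|\varphi(t_i\cdots t_{i+\ell})|_w-|\varphi(t_{i+1}\cdots t_{i+\ell})|_w$. Averaging over $i$, we see that $w$ has a frequency in $\mathbf{t}'$, namely
\[
\freq_{\mathbf{t}'}(w)=\frac{F_{\ell+1}(w)-F_\ell(w)}{3},\qquad\text{where}\quad F_h(w)=\sum_{v\in\cA^h}\freq_{\mathbf{t}_{3/2}}(v)\,|\varphi(v)|_w.
\]
Since $\varphi$ commutes with complement and with reversal, the previous step yields $F_h(w)=F_h(\bar w)=F_h(w^R)$.
\end{proof}

\begin{example}
Let $p$ be the sum of the frequencies of ${\tt 00}$ and ${\tt 11}$ in $\mathbf{t}_{3/2}$. By \eqref{eq:rec}, we always have $t_{3m}=t_{3m+1}$. For $r\in\{1,2\}$, we have $t_{3m+r}=t_{3m+r+1}$ exactly when $t_{2m+r-1}\ne t_{2m+r}$. Thus $3p=1+2(1-p)$, so $p=3/5$, in agreement with \cite{CERS}. By Theorem~\ref{thm:factors}, the factor ${\tt 00}$ has frequency $3/10$ in $\mathbf{t}_{3/2}$. In $\mathbf{t}'$, this factor occurs only at the center of the blocks $\varphi({\tt 00})$. Hence $\freq_{\mathbf{t}'}({\tt 00})=1/10$ and $\freq_{\mathbf{t}'}({\tt 01})=1/2-1/10=4/10$, which are the values predicted in \cite{Dekking}.
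\end{example}

\section{Concluding remarks}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} rests on two features of the word. First, the block lengths $9$ and $4$ are fixed and coprime, which lets us reindex the four lines of \eqref{eq:L} independently. Second, the signs in \eqref{eq:nine} make enough cross terms cancel. For the Oldenburger--Kolakoski word, the block lengths depend on the symbols, so the first feature is already missing.

It is suggested in \cite{CERS} that the base-$3/2$ sum of digits is equidistributed modulo every integer $b\ge2$. Identity \eqref{eq:trade} has an analogue in which $-1$ is replaced by a $b$-th root of unity $\omega$. However, as $\omega\to1$, the image of the constant weight tends to $3,2,3,1,\dots$, whose quadratic mean $\sqrt{23}/2$ exceeds $9/4$. Two desubstitutions therefore do not give a contraction for large $b$, and we do not address that question here.

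\end{document}
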